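\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\N}{\mathbf N}
\newcommand{\F}{\mathbf F}
\DeclareMathOperator{\Gal}{Gal}

\title{A short proof of Pisot's $d^{\rm th}$ root conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that every term of a linear recurrence is a $d^{\rm th}$ power in a field finitely generated over $\Q$. Zannier proved, as Pisot had conjectured, that the sequence is then the $d^{\rm th}$ power of a linear recurrence. We give a short proof in which the central step, previously obtained from the Lang--Weil estimate or from an irreducibility theorem over cyclotomic fields, is a first-order Taylor expansion in $\Q_\ell(\zeta_\ell)$. The argument treats all finitely generated fields at once, without a preliminary reduction of the conjecture to number fields.
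\end{abstract}

\section*{Introduction}

Let $k$ be a field of characteristic zero. A series $\sum b(n)X^n\in k[[X]]$ is rational exactly when its coefficients are given, from some point on, by an \emph{exponential polynomial}
\begin{equation}\label{b}
b(n)=\sum_{i=1}^h B_i(n)\beta_i^n,\qquad B_i\in\bar k[T],\quad \beta_i\in\bar k .
\end{equation}
The $\beta_i$ are called its \emph{roots}. Pisot's conjecture, in its general form, says that if all the $b(n)$ have $d^{\rm th}$ roots in one finitely generated field, then a suitable choice of $d^{\rm th}$ roots is again an exponential polynomial.

Rumely and van der Poorten \cite{RvdP} reduced the problem to number fields, and solved it there in the presence of a dominant root. Zannier \cite{Z1} removed this condition. He writes $b(n)=f(n,\gamma_1^n,\dots,\gamma_r^n)$ and argues in two steps. First he finds a point $\zeta$, with roots of unity as coordinates, such that $f(\zeta)$ is not a $d^{\rm th}$ power. Then he uses Kummer theory and Chebotarev's theorem to make some $b(n)$ congruent to $f(\zeta)$ modulo a prime. (Congruences of this kind also occur in \cite{BBS}.) In \cite{Z1} the first step comes from the theorems of Lang--Weil and Ostrowski. Ferretti and Zannier \cite{FZ}, who treat more general equations, derive it instead from the cyclotomic irreducibility theorem of Dvornicich and Zannier \cite{DZ}, which rests on Loxton's theorem on sums of roots of unity; see also \cite{Z2}. In both \cite{Z1} and \cite{FZ} one must further ensure that $f(\zeta)$ does not acquire a $d^{\rm th}$ root in the Kummer extension used in the second step. For this, auxiliary primes are constructed so that the degree of that extension has no small prime factor.

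We keep Zannier's two steps, but choose $\zeta$ so that the \emph{valuation} of $f(\zeta)$, at a place above a large prime $\ell$, is not divisible by $d$. This takes a few lines (Lemma~\ref{local}), and requires neither counting points nor \cite{DZ}. The obstruction survives the adjunction of all radicals of the $\gamma_i$, so the Kummer extension no longer needs to be controlled. We also do without the reduction in \cite{RvdP}.

Lemma~\ref{local} imitates the classical treatment of polynomials whose values are $d^{\rm th}$ powers, where one makes a prime divide the value of an irreducible factor exactly once. The idea of seeking a torsion point near the branch locus of a cover has been used for abelian varieties in \cite[\S6.1]{CDJLZ}, which builds on \cite{Z2}. Our other two lemmas are known facts, whose short proofs we include. The result, due to Zannier, is the following.

\begin{theorem}
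Let $k$ be a field finitely generated over $\Q$, let $d$ be a positive integer, and let $b(n)$ be given by \eqref{b} with $B_i\in k[T]$ and $\beta_i\in k$. If $b(n)$ is a $d^{\rm th}$ power in $k$ for every $n\in\N$, then there is an exponential polynomial $a(n)$ over $\bar k$ with $a(n)^d=b(n)$ for every $n\in\N$.
\end{theorem}

\begin{remark}
We also recover the refinement noted in \cite[Remark 1]{Z1}. When no such $a(n)$ exists, the proof produces an arithmetic progression and a reduction map to a finite field under which no $b(n)$, for $n$ in the progression, becomes a $d^{\rm th}$ power. So the hypothesis is needed only on a set which meets every arithmetic progression.
\end{remark}

\begin{remark}
Besides basic algebra and the rudiments of local fields, we use the four classical results below. For a number field $k$, (U) is Dirichlet's $S$-unit theorem and (H) is not needed.
\begin{itemize}
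\item[(U)] \emph{Units} (\cite{R}; see \cite[Ch.~2]{La}). The unit group of an integral domain finitely generated over $\Z$ is finitely generated.
\item[(E)] \emph{Embedding} (Lech, Cassels; see \cite{C}). Given finitely many nonzero elements of a field $K$ finitely generated over $\Q$, there are infinitely many primes $\ell$ for which some embedding $K\to\Q_\ell$ sends all of them into $\Z_\ell^*$.
\item[(H)] \emph{Hilbert} (see \cite{FJ}). Let $t$ be a finite tuple of variables, let $\Phi\in\Q[t,Y]$ be irreducible and monic in $Y$, and let $0\ne D\in\Q[t]$. Then there is a rational point $t^0$ such that $D(t^0)\neq0$ and $\Phi(t^0,Y)$ is irreducible over $\Q$.
\item[(C)] \emph{Chebotarev} (see \cite{FJ}). If $E/\Q$ is a finite Galois extension and $\sigma\in\Gal(E/\Q)$, there are infinitely many primes $\mathfrak q$ of $E$ such that $\sigma x\equiv x^q\pmod{\mathfrak q}$ for all $\mathfrak q$-integral $x\in E$. Here $q$ is the rational prime below $\mathfrak q$.
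\end{itemize}
\end{remark}

\medskip\noindent\emph{Proof of the theorem.}
The plan is as follows. If the conclusion fails, the Laurent polynomial $f$ representing $b$ has an irreducible factor $P$ whose multiplicity is not divisible by $d$. We take roots of unity at which $P$ vanishes modulo $\ell$, and multiply one of them by a primitive $\ell^{\rm th}$ root of unity. The value of $P$ becomes a uniformizer, so the value of $f$ is not a $d^{\rm th}$ power. A Frobenius automorphism then transfers this property to some $b(n)$.

We write $\mu_m$ for the group of $m^{\rm th}$ roots of unity in $\bar k$, and $k_c$ for the field generated over $k$ by all the $\mu_m$. The hypothesis will be used only for large $n$. A zero root affects only $b(0)$, and $a(0)$ can be corrected by a multiple of $0^n$. So we suppose that all the $\beta_i$ are nonzero, and regard $b(n)$ as defined for all $n\in\Z$.

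Fix a transcendence basis $t$ of $k/\Q$. Choose a nonzero $\Delta\in\Z[t]$ such that the $\beta_i^{\pm1}$ and the coefficients of the $B_i$ are integral over $\Z[t,1/\Delta]$, and let $R$ be the integral closure of this ring in $k$. Since $\Z[t,1/\Delta]$ is noetherian and integrally closed, $R$ is a finite module over it, hence a finitely generated ring. By (U),
\[
R^*=\mu_w\times\gamma_1^{\Z}\times\dots\times\gamma_r^{\Z},
\]
where the $\gamma_i$ are multiplicatively independent and $\mu_w$ consists of all the roots of unity in $k$. An element of $k$ with a positive power in $R^*$ lies in $R^*$. Therefore
\begin{equation}\label{sat}
\gamma_1^{a_1}\cdots\gamma_r^{a_r}\in (k^*)^m\quad\Longrightarrow\quad m\mid a_i\ \text{ for all } i .
\end{equation}

As in \cite{Z1}, we may treat the residue classes modulo $w$ separately. Indeed, let $s$ run through any system of representatives, and suppose that $b(s+wn)=a_s(n)^d$ for all $n\in\Z$, with exponential polynomials $a_s$. Extracting $w^{\rm th}$ roots of the roots of $a_s$, we get an exponential polynomial $\tilde a_s$ with $\tilde a_s(wn)=a_s(n)$. The theorem then holds with
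\[
a(n)=\frac1w\sum_s\sum_{\theta\in\mu_w}\theta^{\,n-s}\,\tilde a_s(n-s).
\]

Fix a class on which $b$ does not vanish identically, and a representative $s$ with $b(s)\ne0$. Each $\beta_i^w$ is a monomial in $\gamma_1,\dots,\gamma_r$, so
\begin{equation}\label{f}
b(s+wn)=f(n,\gamma_1^n,\dots,\gamma_r^n),\qquad f\in R[X_0,X_1^{\pm1},\dots,X_r^{\pm1}].
\end{equation}
Note that $X_0\nmid f$, because $f(0,1,\dots,1)=b(s)\neq0$. Factor $f$ in the unique factorization domain $k[X_0,X_1^{\pm1},\dots,X_r^{\pm1}]$. If $d$ divides every multiplicity, then $f=\kappa X_1^{a_1}\cdots X_r^{a_r}G^d$ with $\kappa\in k^*$, and we can take
\[
a_s(n)=\kappa^{1/d}\alpha^nG(n,\gamma_1^n,\dots,\gamma_r^n),\qquad\text{where }\alpha^d=\gamma_1^{a_1}\cdots\gamma_r^{a_r}.
\]
It remains to exclude the other possibility, namely
\begin{equation}\label{bad}
f=P^eQ,\qquad d\nmid e,\qquad P\nmid Q,
\end{equation}
where $P\in k[X_0,\dots,X_r]$ is irreducible and is not a constant multiple of any of $X_0,\dots,X_r$.

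Let $\Omega\subset\bar k$ be the field obtained from $k_c$ by adjoining the roots of all orders of $\gamma_1,\dots,\gamma_r$. Here is the main point.

\begin{lemma}\label{local}
If \eqref{bad} holds, there is a tuple $\zeta=(\zeta_0,\dots,\zeta_r)$ of roots of unity such that $f(\zeta)$ is not a $d^{\rm th}$ power in $\Omega$.
\end{lemma}

\begin{proof}
Choose $j$ with $P_j:=\partial P/\partial X_j\ne0$; comparing degrees, $P\nmid P_j$. Let $K$ be the field of fractions of $k[X_0,\dots,X_r]/(P)$, and let $x_i\in K$ be the class of $X_i$. Then $P(x)=0$, while $x_0,\dots,x_r$, $P_j(x)$ and $Q(x)$ are nonzero. By (E) we may view $K$ as a subfield of $\Q_\ell$, for a prime $\ell\nmid 2d$, so that these elements, the $\gamma_i$, and the nonzero coefficients of $P$ and $Q$ are all units. Extend the embedding of $k$ to an embedding $\bar k\subset\overline{\Q}_\ell$.

Let $\eta$ be a primitive $\ell^{\rm th}$ root of unity. Then $\pi=\eta-1$ is a uniformizer of $F=\Q_\ell(\eta)$, and $\pi^2\mid\ell$. Let $\omega_i\in\Z_\ell$ be the $(\ell-1)^{\rm th}$ root of unity congruent to $x_i$ modulo $\ell$, and put
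\[
\zeta_j=\eta\,\omega_j,\qquad \zeta_i=\omega_i\quad(i\ne j).
\]
Modulo $\pi^2$ we have $\zeta_j\equiv x_j+\pi x_j$, and $\zeta_i\equiv x_i$ for $i\ne j$. Taylor's formula gives
\[
P(\zeta)\equiv\pi x_jP_j(x)\pmod{\pi^2},\qquad Q(\zeta)\equiv Q(x)\pmod\pi .
\]
Hence $f(\zeta)$ has valuation exactly $e$ in $F$.

Every element of $\Omega$ lies in a field $L$ obtained by adjoining to $F$ all the $m^{\rm th}$ roots of the units $1,\gamma_1,\dots,\gamma_r$, for some $m$. Write $m=m'\ell^\nu$ with $\ell\nmid m'$. The $m'^{\,\rm th}$ roots of these units generate an unramified extension of $F$. From there one reaches $L$ by successive extractions of $\ell^{\rm th}$ roots, and each step has degree $1$ or $\ell$ because $\eta\in F$. So the ramification index of $L/F$ is a power $\ell^N$ of $\ell$. The normalized valuation of $f(\zeta)$ in $L$ is then $e\ell^N$, which is not divisible by $d$.
\end{proof}

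Next we realize $\zeta_1,\dots,\zeta_r$ by a Galois action on radicals. The following lemma is a standard consequence of Schinzel's theorem on abelian binomials \cite{S}. The quick argument for that theorem which we reproduce goes back to W\'ojcik and Stevenhagen; see \cite{Le}.

\begin{lemma}\label{kummer}
Let $\zeta_1,\dots,\zeta_r\in\mu_M$, put $m=wM$, and choose $\delta_i\in\bar k$ with $\delta_i^m=\gamma_i$. Then some automorphism of $k_c(\delta_1,\dots,\delta_r)$ over $k_c$ sends $\delta_i$ to $\zeta_i\delta_i$ for all $i$.
\end{lemma}

\begin{proof}
The map $\sigma\mapsto(\sigma\delta_i/\delta_i)_i$ identifies the Galois group with a subgroup $H$ of $\mu_m^r$. By duality, it is enough to show that a character $z\mapsto\prod z_i^{a_i}$ which is trivial on $H$ is trivial on $\mu_M^r$. For such a character, $u=\prod\delta_i^{a_i}$ lies in $k_c$. Let $g$ be the order of $c=u^m=\prod\gamma_i^{a_i}$ in $k^*/(k^*)^m$, so that $g\mid m$.

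Take $\tau\in\Gal(k_c/k)$, and let it act on $\mu_m$ by $\theta\mapsto\theta^j$. Every $\rho\in\Gal(k_c/k)$ commutes with $\tau$ and multiplies $u$ by some $\theta\in\mu_m$. Thus
\[
\rho\Bigl(\frac{\tau u}{u^j}\Bigr)=\frac{\tau(\theta u)}{(\theta u)^j}=\frac{\tau u}{u^j}.
\]
So $\tau u/u^j$ lies in $k$. Its $m^{\rm th}$ power is $c^{1-j}$, whence $j\equiv1\pmod g$ and $\tau$ fixes $\mu_g$ pointwise. As $\tau$ was arbitrary, $\mu_g\subset k$, that is, $g\mid w$. Hence $c^w\in(k^*)^m$, and \eqref{sat} gives $m\mid wa_i$. Thus $M$ divides every $a_i$, as required.
\end{proof}

The last lemma is a familiar form of Chebotarev's theorem for finitely generated rings (compare \cite[Ch.~9]{Se}).

\begin{lemma}\label{frob}
Let $\sigma\in\Gal(\bar k/k)$, and let $A\subset\bar k$ be a finitely generated ring stable under $\sigma$. Then there are a prime number $q$ and a ring homomorphism $\varphi:A\to\overline{\F}_q$ such that $\varphi(\sigma x)=\varphi(x)^q$ for all $x\in A$.
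\end{lemma}

\begin{proof}
Take a finite Galois extension $\Q(t,\xi)$ of $\Q(t)$ containing $A$, with $\xi$ integral over $\Q[t]$, and let $\Phi(t,Y)$ be the minimal polynomial of $\xi$. For a suitable nonzero $D\in\Q[t]$, the ring $\Q[t,1/D,\xi]$ contains $A$ and $\sigma\xi$, and so is stable under $\sigma$. Choose $t^0$ by (H). The quotient of this ring by the $\sigma$-stable ideal generated by the $t_i-t_i^0$ is the number field $\Q[Y]/(\Phi(t^0,Y))$, on which $\sigma$ induces an automorphism. Extend this automorphism to the normal closure over $\Q$ and apply (C). The image of $A$ is finitely generated, hence $\mathfrak q$-integral for all but finitely many of the resulting primes $\mathfrak q$. Reduction modulo such a $\mathfrak q$ gives $\varphi$.
\end{proof}

We can now exclude \eqref{bad}. Take $\zeta$ from Lemma~\ref{local}, and $y\in\bar k$ with $y^d=f(\zeta)$; thus $y\notin\Omega$. Let $M$ be a common multiple of $d$ and of the orders of $\zeta_0,\dots,\zeta_r$, and let $m$ and the $\delta_i$ be as in Lemma~\ref{kummer}. Since $y\notin k_c(\delta_1,\dots,\delta_r)$, the extensions to $\bar k$ of the automorphism given by that lemma do not all agree at $y$. So there is $\sigma\in\Gal(\bar k/k_c)$ with
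\[
\sigma\delta_i=\zeta_i\delta_i\quad(1\le i\le r),\qquad \sigma y\ne y .
\]
Apply Lemma~\ref{frob} to the ring $A$ generated over $R$ by $\mu_m$, $1/m$, the $\delta_i$, $y$, $1/(\sigma y-y)$ and their conjugates over $k$. The resulting $\varphi$ has the following properties.
\begin{itemize}
\item[(i)] It maps $R$ and $\mu_m$ into $\F_q$, because $\sigma$ fixes their elements. As $q\nmid m$, it is injective on $\mu_m$. Hence $m$, and with it $d$, divides $q-1$.
\item[(ii)] For $1\le i\le r$ the element $\delta_i$ is a unit of $A$, and
\[
\varphi(\gamma_i)^{(q-1)/m}=\varphi(\delta_i)^{q-1}=\varphi(\sigma\delta_i/\delta_i)=\varphi(\zeta_i).
\]
\item[(iii)] We have $\varphi(y)^q-\varphi(y)=\varphi(\sigma y-y)\ne0$, so $\varphi(y)\notin\F_q$. Since $\F_q$ contains the $d^{\rm th}$ roots of unity, $\varphi(f(\zeta))=\varphi(y)^d$ is not a $d^{\rm th}$ power in $\F_q$.
\end{itemize}
By the Chinese remainder theorem, the conditions
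\[
n\equiv\varphi(\zeta_0)\pmod q,\qquad n\equiv\frac{q-1}{m}\pmod{q-1}
\]
define an arithmetic progression. For $n$ in it, (i), (ii) and \eqref{f} give
\[
\varphi\bigl(b(s+wn)\bigr)=\varphi\bigl(f(n,\gamma_1^n,\dots,\gamma_r^n)\bigr)=\varphi\bigl(f(\zeta)\bigr).
\]
But for large $n$ we have $b(s+wn)=v^d$ with $v\in k$, and $v\in R$ because $R$ is integrally closed in $k$. So $\varphi(f(\zeta))=\varphi(v)^d$ with $\varphi(v)\in\F_q$. This contradicts (iii) and proves the theorem. \qed

\end{document}
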